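\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\pp}{\mathscr{P}}
\newcommand{\car}{\mathscr{C}}
\newcommand{\EE}{\mathsf{E}}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[Haar shifts beyond doubling measures]{Haar shifts beyond doubling measures\\
without a Calder\'on--Zygmund decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

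\subjclass[2020]{42B20, 42C40, 60G46}
\keywords{Haar shift operators, dyadic Hilbert transform, dyadic paraproducts,
non-doubling measures, weak-type estimates.}

\begin{abstract}
L\'opez-S\'anchez, Martell and Parcet characterized the weak-type $(1,1)$ of Haar
shift operators with respect to an arbitrary locally finite Borel measure on $\R^d$.
We give a short proof of their theorem in which the function is never decomposed.
The only tool is an elementary inequality for the best approximation of a function
by bounded step functions. It also yields their estimates for non-cancellative
shifts and dyadic paraproducts, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

Haar shifts are the basic discrete models of singular integrals. The simplest one
that moves information between scales is the \emph{dyadic Hilbert transform}
\[
H_\dd f=\sum_{I\in\dd}\langle f,h_I\rangle\,(h_{I_-}-h_{I_+}),
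\]
from which Petermichl \cite{Pet} recovered the classical Hilbert transform by
averaging. Shifts of higher complexity and paraproducts play the same role for
general Calder\'on--Zygmund operators in the work of Hyt\"onen \cite{Hyt}.

These operators make sense for any locally finite Borel measure $\mu$, once the
Haar functions are adapted to $\mu$. Cancellative shifts remain bounded on
$L^2(\mu)$, but, unlike martingale transforms, they may fail to be of weak-type
$(1,1)$. L\'opez-S\'anchez, Martell and Parcet \cite{LMP} found the exact condition.
A non-degenerate shift which sends Haar functions $\phi_R$ to combinations of Haar
functions $\psi_S$ is of weak-type $(1,1)$ if and only if the products
$\|\phi_R\|_{L^\infty(\mu)}\|\psi_S\|_{L^1(\mu)}$ are bounded over the pairs of cubes
that it connects.

Necessity follows by testing on a single function, and the difficulty lies in the
sufficiency. The proof in \cite{LMP} rests on a three-term Calder\'on--Zygmund
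decomposition related to that of Gundy \cite{Gun}. The simplest proof we know
replaces it by the streamlined decomposition of Cadilhac, Conde-Alonso and Parcet
\cite[Section 1.2]{CCP}; see also \cite{CPW}. For scalar functions, its bad part is
$\sum_j\big(f1_{Q_j}-\langle f1_{Q_j}\rangle_{\widehat Q_j}1_{\widehat Q_j}\big)$,
where the $Q_j$ are stopping cubes and the $\widehat Q_j$ are their parents. Either
route has three steps:
\begin{itemize}
\item One constructs the stopping cubes, with a separate argument if some quadrant
has finite measure.
\item One proves an $L^2$ estimate for the good part. This part is unbounded in
general, because the cubes $\widehat Q_j$ overlap.
\item One estimates the shift on each bad piece, according to the position of the
cubes $R$ and $S$ relative to $Q_j$ and $\widehat Q_j$.
\end{itemize}
Conde-Alonso and Wagner \cite{CW} avoid the decomposition for the $L^p$ bounds by
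proving $\mathrm{H}^1$ and BMO estimates, but they do not treat the weak endpoint.

The purpose of this paper is to prove the theorem with none of these three steps.
Given $f$, we consider the quadratic functional
\[
J(u)=\Real\langle f,u\rangle-\tfrac12\|u\|_{L^2(\mu)}^2
\]
and its maximum $J_k$ over the functions with $|u|\le2$ that are constant on the
cubes of generation $k$. Clearly $0\le J_k\le2\|f\|_{L^1(\mu)}$, and the maximizer is
obtained by truncating the averages of $f$. Now let $T$ be a normalized shift of
complexity $(r,s)$, and let $g$ be the sign of $Tf$ on the set where $Tf$ is large
and the averages of $f$ are small. The condition of \cite{LMP} makes the $k$-th
generation $w_k$ of $T^*g$ bounded. We can therefore add it to the maximizer, and
this gives $J(w_k)\le J_{k+r+1}-J_k$. The sum in $k$ telescopes, and the weak-type
estimate follows.

The theorem, the test function for its converse and the application to $H_\dd$ are
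all due to \cite{LMP}. To our knowledge, what is new is the proof of sufficiency
through Lemma \ref{lem:main}. Testing the adjoint away from an exceptional set is a
standard way of proving weak-type bounds, see for instance \cite{MTT}, and the
boundedness of $w_k$ is the fact behind the $L^\infty\to\mathrm{BMO}$ estimate in
\cite{CW}. The lemma is in the spirit of Burkholder's method of special functions
\cite{Bur84}, as we explain in Section \ref{sec:prob}. A variational problem also
drives the recent weak-type bound of Ouyang, Spector and Stockdale for the Riesz
transforms \cite{OSS}. There an obstacle problem produces a decomposition of $f$,
whereas we only compare the values of explicit maxima.

The paper is arranged as follows. The characterization and its one-dimensional
form are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.
In Section \ref{sec:further} the same lemma is applied to non-cancellative shifts
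and paraproducts.

\section{Main results}\label{sec:main}

Throughout, $\dd=\bigcup_{k\in\Z}\dd_k$ is the standard dyadic grid in $\R^d$, and
$\dd_k$ consists of the cubes of side-length $2^{-k}$. We write $\dd_j(Q)$ for the
subcubes of $Q$ lying $j$ generations below it, $Q^{(j)}$ for its $j$-th ancestor,
and $\widehat Q=Q^{(1)}$. The only assumption on the Borel measure $\mu$ is that
$\mu(Q)<\infty$ for all $Q\in\dd$.

Scalars may be real or complex, and relations between functions hold $\mu$-almost
everywhere. We set $\langle f,g\rangle=\int f\bar g\,d\mu$ and
$\langle f\rangle_Q=\mu(Q)^{-1}\int_Qf\,d\mu$, with $\langle f\rangle_Q=0$ if
$\mu(Q)=0$. The norm of $L^p(\mu)$ is $\|\cdot\|_p$, and
$\|f\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\mu\{|f|>\lambda\}$. For an operator $T$
bounded on $L^2(\mu)$, we denote by $\|T\|_{1\to1,\infty}$ the best constant in
$\|Tf\|_{1,\infty}\le C\|f\|_1$ for $f\in L^1(\mu)\cap L^2(\mu)$. When it is finite,
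$T$ extends by density to a continuous map $L^1(\mu)\to L^{1,\infty}(\mu)$ and is
said to be of weak-type $(1,1)$.

\begin{definition}[\cite{LMP}]\label{def:haar}
A family $\Phi=\{\phi_Q\}_{Q\in\dd}$ is a \emph{generalized Haar system} if each
$\phi_Q$ vanishes outside $Q$, is constant on each child of $Q$, has
$\int\phi_Q\,d\mu=0$, and is either zero or of norm one in $L^2(\mu)$.
\end{definition}

Such a system is orthogonal, since $\phi_Q$ is constant on any smaller dyadic cube.
Given two systems $\Phi,\Psi$, integers $r,s\ge0$ and coefficients with
$\|\alpha\|_\infty=\sup|\alpha^Q_{R,S}|<\infty$, the associated \emph{Haar shift of
complexity $(r,s)$} is
\begin{equation}\label{eq:shift}
Tf=\sum_{Q\in\dd}A_Qf,\qquad
A_Qf=\sum_{R\in\dd_r(Q)}\ \sum_{S\in\dd_s(Q)}
\alpha^Q_{R,S}\,\langle f,\phi_R\rangle\,\psi_S.
\end{equation}
By the Cauchy--Schwarz and Bessel inequalities, the squares of the coefficients of
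the $\psi_S$ add up to at most $2^{(r+s)d}\|\alpha\|_\infty^2\|f\|_2^2$. Hence the
series converges unconditionally in $L^2(\mu)$ and
$\|T\|_{2\to2}\le2^{(r+s)d/2}\|\alpha\|_\infty$. The adjoint $T^*$ is a shift of
complexity $(s,r)$.

The quantity introduced in \cite{LMP} is
\[
\Xi=\Xi(\Phi,\Psi;r,s)=\sup\big\{\|\phi_R\|_\infty\|\psi_S\|_1:\
Q\in\dd,\ R\in\dd_r(Q),\ S\in\dd_s(Q)\big\}.
\]
It is convenient to include the coefficients in it, so we put
\[
K(T)=\sup_{Q\in\dd}\ \max_{R\in\dd_r(Q)}\
\|\phi_R\|_\infty\sum_{S\in\dd_s(Q)}|\alpha^Q_{R,S}|\,\|\psi_S\|_1.
\]
It is immediate that
\begin{equation}\label{eq:K-Xi}
\inf_{Q,R,S}|\alpha^Q_{R,S}|\cdot\Xi\ \le\ K(T)\ \le\ 2^{sd}\,\|\alpha\|_\infty\,\Xi .
\end{equation}

\begin{theorem}\label{thm:main}
Every Haar shift $T$ of complexity $(r,s)$ satisfies
\begin{equation}\label{eq:main}
2^{-(s+1)d-1}K(T)\ \le\ \|T\|_{1\to1,\infty}\ \le\
(4r+5)\max\big\{K(T),\|T\|_{2\to2}\big\}.
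\end{equation}
In particular:
\begin{enumerate}
\item[(i)] If $\Xi(\Phi,\Psi;r,s)<\infty$, then $T$ is of weak-type $(1,1)$ and
bounded on $L^p(\mu)$ for $1<p\le2$.
\item[(ii)] If $T$ is of weak-type $(1,1)$ and $\inf_{Q,R,S}|\alpha^Q_{R,S}|>0$,
then $\Xi(\Phi,\Psi;r,s)<\infty$.
\end{enumerate}
\end{theorem}

Statements (i) and (ii) make up \cite[Theorem 2.11]{LMP}. They follow from
\eqref{eq:main}, \eqref{eq:K-Xi} and the Marcinkiewicz interpolation theorem, so
only \eqref{eq:main} needs a proof.

On the line the condition can be expressed in terms of the measure alone. Suppose
that $d=1$ and $\mu(I)>0$ for all $I\in\dd$. With $I_-$ and $I_+$ the two halves of
$I$, let
\[
m(I)=\frac{\mu(I_-)\mu(I_+)}{\mu(I)},\qquad
h_I=\sqrt{m(I)}\,\Big(\frac{1_{I_-}}{\mu(I_-)}-\frac{1_{I_+}}{\mu(I_+)}\Big).
\]
The measure is \emph{$m$-increasing} if $m(I)\le C\,m(\widehat I\,)$ for all
$I\in\dd$, and \emph{$m$-decreasing} if $m(\widehat I\,)\le C\,m(I)$ for all
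$I\in\dd$. The next statement is \cite[Theorem 2.5]{LMP}.

\begin{corollary}\label{cor:hilbert}
Let $\mu$ be as above and let $1<p<2$.
\begin{enumerate}
\item[(i)] The weak-type $(1,1)$ of $H_\dd$, the $L^p(\mu)$ boundedness of $H_\dd$
and the $L^{p'}(\mu)$ boundedness of $H_\dd^*$ are each equivalent to $\mu$ being
$m$-increasing.
\item[(ii)] The same holds with $H_\dd$ and $H_\dd^*$ interchanged and
``$m$-decreasing'' in place of ``$m$-increasing''.
\item[(iii)] If $\mu$ has both properties, every Haar shift built on $\{h_I\}$ is of
weak-type $(1,1)$ and bounded on $L^q(\mu)$ for all $1<q<\infty$.
\end{enumerate}
\end{corollary}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{A telescoping inequality}

Fix $f\in L^1(\mu)\cap L^2(\mu)$ and define
\[
J(u)=\Real\langle f,u\rangle-\tfrac12\|u\|_2^2,\qquad u\in L^2(\mu).
\]
This functional is continuous, it is additive on orthogonal functions, and
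$J(u)\le\|u\|_\infty\|f\|_1$. In the lemma below, $\{\pp_k\}_{k\in\Z}$ is any
sequence of countable partitions of $\R^d$ into sets of finite measure such that
$\pp_{k+1}$ refines $\pp_k$. For Theorem \ref{thm:main} we only need $\pp_k=\dd_k$.

\begin{lemma}\label{lem:main}
Let $n\ge1$, and suppose that the functions $w_k\in L^2(\mu)$, $k\in\Z$, satisfy:
\begin{enumerate}
\item[(a)] $w_k$ is constant on each set of $\pp_{k+n}$;
\item[(b)] $w_k$ has integral zero on each set of $\pp_k$;
\item[(c)] $|w_k|\le1$, and $w_k=0$ on each $P\in\pp_k$ with $|\langle f\rangle_P|>1$.
\end{enumerate}
Then $\sum_{|k|\le N}J(w_k)\le2n\,\|f\|_1$ for every $N\ge 0$.
\end{lemma}

\begin{proof}
Let $J_k$ be the supremum of $J(u)$ over all $u\in L^2(\mu)$ that are constant on
each set of $\pp_k$ and satisfy $|u|\le2$. Then $0\le J_k\le2\|f\|_1$. If $u$ takes
the value $c_P$ on $P\in\pp_k$, completing the square gives
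\[
J(u)=\tfrac12\sum_{P\in\pp_k}\mu(P)\,
\big(|\langle f\rangle_P|^2-|\langle f\rangle_P-c_P|^2\big).
\]
So $J_k=J(u_k)$, where the value of $u_k$ on $P$ is the point of $\{|z|\le2\}$
nearest to $\langle f\rangle_P$. Note that $|u_k|\le|\langle f\rangle_P|$ on $P$, and
in particular $u_k\in L^2(\mu)$.

By (c), we have $|u_k|\le1$ wherever $w_k\ne0$, and thus $|u_k+w_k|\le2$ everywhere.
By (a), the function $u_k+w_k$ is then admissible for $J_{k+n}$. By (b), $u_k$ and
$w_k$ are orthogonal. Therefore
\[
J_{k+n}\ \ge\ J(u_k+w_k)\ =\ J_k+J(w_k).
\]
Summing in $k$, we obtain
\[
\sum_{|k|\le N}J(w_k)\ \le\ \sum_{j=1}^n\big(J_{N+j}-J_{-N+j-1}\big)\ \le\ 2n\,\|f\|_1.
\qedhere
\]
\end{proof}

\subsection{Haar shift operators}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
By homogeneity we may assume that $K(T)\le1$ and $\|T\|_{2\to2}\le1$, and it suffices
to show that $\mu\{|Tf|>1\}\le(4r+5)\|f\|_1$ for $f\in L^1(\mu)\cap L^2(\mu)$. Set
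\begin{equation}\label{eq:g}
\Omega=\bigcup_{Q\in\dd:\ |\langle f\rangle_Q|>1}Q,\qquad
E=\{|Tf|>1\}\setminus\Omega,\qquad
g=\frac{Tf}{|Tf|}\,1_E.
\end{equation}
Any finite union of the cubes forming $\Omega$ is a disjoint union of some of them,
and each has $\mu(Q)\le\int_Q|f|\,d\mu$. This gives the usual bound
$\mu(\Omega)\le\|f\|_1$. Moreover $\|g\|_2^2=\mu(E)$ is finite, because
$Tf\in L^2(\mu)$, and
\[
J(T^*g)=\int_E|Tf|\,d\mu-\tfrac12\|T^*g\|_2^2\ \ge\ \tfrac12\,\mu(E).
\]
Consequently,
\begin{equation}\label{eq:dual}
\mu\{|Tf|>1\}\ \le\ \|f\|_1+2\,J(T^*g).
\end{equation}

Write $T^*g$ as the orthogonal sum of the functions $w_k=\sum_{Q\in\dd_k}A_Q^*g$.
For $Q\in\dd_k$ and $R\in\dd_r(Q)$ we have
\[
w_k=\phi_R\sum_{S\in\dd_s(Q)}\overline{\alpha^Q_{R,S}}\,\langle g,\psi_S\rangle
\qquad\text{on } R.
\]
This formula shows that (a) and (b) of Lemma \ref{lem:main} hold with $\pp_k=\dd_k$
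and $n=r+1$. It also shows (c). Indeed, $|w_k|\le K(T)\le1$ because $|g|\le1$, and
if $|\langle f\rangle_Q|>1$, then $g$ vanishes on $Q$ and so does $w_k$. Hence
\[
J(T^*g)=\lim_{N\to\infty}\sum_{|k|\le N}J(w_k)\ \le\ 2(r+1)\,\|f\|_1,
\]
and \eqref{eq:dual} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
We follow \cite{LMP}. Let $R\in\dd_r(Q)$ with $\phi_R\ne0$. Choose a child $R'$ of
$R$ of positive measure on which $|\phi_R|=\|\phi_R\|_\infty$, and put
\begin{equation}\label{eq:test}
v=\frac{1_{R'}}{\mu(R')}-\frac{1_R}{\mu(R)}.
\end{equation}
Then $\|v\|_1\le2$ and $|\langle v,\phi_R\rangle|=\|\phi_R\|_\infty$. Since $v$
vanishes outside $R$, has integral zero and is constant on the children of $R$, it is
orthogonal to $\phi_P$ for all $P\ne R$. Thus
$Tv=\langle v,\phi_R\rangle\sum_{S\in\dd_s(Q)}\alpha^Q_{R,S}\psi_S$. This function
vanishes outside $Q$ and is constant on each of the $2^{(s+1)d}$ cubes of
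$\dd_{s+1}(Q)$. The integral of $|Tv|$ over any one of them is at most
$\|Tv\|_{1,\infty}$. As the cubes $S$ are disjoint, we conclude that
\[
\|\phi_R\|_\infty\sum_{S\in\dd_s(Q)}|\alpha^Q_{R,S}|\,\|\psi_S\|_1
=\|Tv\|_1\le2^{(s+1)d+1}\,\|T\|_{1\to1,\infty}.
\qedhere
\]
\end{proof}

\subsection{The dyadic Hilbert transform}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
Since $m(I)\le\min\{\mu(I_-),\mu(I_+)\}\le2m(I)$, the definition of $h_I$ gives
\[
\|h_I\|_q\approx m(I)^{\frac1q-\frac12},\qquad 1\le q\le\infty.
\]
In particular $\|h_R\|_\infty\|h_S\|_1\approx(m(S)/m(R))^{1/2}$. The operators
$H_\dd$ and $H_\dd^*$ are shifts with coefficients $\pm1$ and complexities $(0,1)$ and
$(1,0)$. So $\Xi$ is finite for $H_\dd$ exactly when $\mu$ is $m$-increasing, and for
$H_\dd^*$ exactly when $\mu$ is $m$-decreasing. Theorem \ref{thm:main} now gives the
weak-type characterizations, together with the sufficiency of these conditions on
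$L^p(\mu)$. Their necessity on $L^p(\mu)$ follows from
$|H_\dd h_{\widehat I}|\ge|h_I|$ and $|H_\dd^*h_I|=|h_{\widehat I}|$, since
$\frac1p-\frac12>0$. The statements on $L^{p'}(\mu)$ follow by duality.

In the situation of (iii) we have $m(R)\approx m(Q)\approx m(S)$ for $R\in\dd_r(Q)$
and $S\in\dd_s(Q)$, with constants depending on $r$, $s$ and $\mu$. Theorem
\ref{thm:main} therefore applies both to the shift and to its adjoint.
\end{proof}

\section{Further results}\label{sec:further}

\subsection{Non-cancellative Haar shift operators}

We now drop the requirement of vanishing integrals in Definition \ref{def:haar}, for
both $\Phi$ and $\Psi$. The operators $T$ and $A_Q$ are still given by
\eqref{eq:shift}, and $K(T)$ is defined as before. Boundedness on $L^2(\mu)$ becomes
a hypothesis. For $P\in\dd$ let $T^P=\sum_{Q\subset P}A_Q$. Concerning convergence,
we only need the series for $T1_P$ and $T^P1_P$ to converge, almost everywhere or
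weakly in $L^2(\mu)$, along one fixed increasing sequence of finite families
exhausting $\dd$. Put
\[
\tau(T)=\sup_{P\in\dd,\ \mu(P)>0}\frac{\|T^P1_P\|_1}{\mu(P)}.
\]

\begin{theorem}\label{thm:nc}
If a Haar shift $T$ of complexity $(r,s)$, cancellative or not, is bounded on
$L^2(\mu)$, then
\[
\|T\|_{1\to1,\infty}\ \le\ 11\max\big\{\|T\|_{2\to2},\ 2\tau(T)+(3r+1)K(T)\big\}.
\]
\end{theorem}

This contains \cite[Theorem 5.3]{LMP}, whose additional hypotheses are $\Xi<\infty$
and $\|T^P1_P\|_2\le C\mu(P)^{1/2}$. The first gives $K(T)<\infty$ by
\eqref{eq:K-Xi}. The second gives $\tau(T)\le C$, because $T^P1_P$ vanishes outside
$P$.

The functions $A_Q^*g$ no longer have integral zero, so we use the martingale
differences of $T^*g$ instead. We group the generations in blocks of length $r+1$,
a device familiar from the weighted theory of shifts \cite{Hyt,Tre}.

\begin{proof}
Assume that the maximum is at most $1$. Fix $f\in L^1(\mu)\cap L^2(\mu)$, take $g$ as
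in \eqref{eq:g} and put $w=T^*g$. The proof of \eqref{eq:dual} used only
$\|T\|_{2\to2}\le1$, so it is enough to show that $J(w)\le5\|f\|_1$.

Let $\pp_k=\dd_{(r+1)k}$, and let $\EE_k$ be the operator of averaging over the cubes
of $\pp_k$. We have the orthogonal expansion
\[
w=w_{-\infty}+\sum_{k\in\Z}w_k,\qquad w_k=\EE_{k+2}w-\EE_{k+1}w,
\]
where $w_{-\infty}$ is the projection of $w$ onto the functions in $L^2(\mu)$ that are
constant on each of the $2^d$ quadrants. Conditions (a) and (b) of Lemma
\ref{lem:main} hold with $n=2$.

To check (c), take $P\in\pp_{k+1}$ and a cube $P'\in\pp_{k+2}$ of positive measure
inside $P$. The value of $w_k$ on $P'$ is $\langle g,Tv\rangle$, where
$v=1_{P'}/\mu(P')-1_P/\mu(P)$. If $Q\supsetneq P^{(r)}$, then every $\phi_R$ with
$R\in\dd_r(Q)$ is constant on $P$, and so $A_Qv=0$. Hence
\[
Tv=\frac1{\mu(P')}\Big(T^{P'}1_{P'}+\sum_{P'\subsetneq Q\subset P^{(r)}}A_Q1_{P'}\Big)
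-\frac1{\mu(P)}\Big(T^P1_P+\sum_{P\subsetneq Q\subset P^{(r)}}A_Q1_P\Big).
\]
The two sums have $2r+1$ and $r$ terms. Also $\|A_Qu\|_1\le K(T)\|u\|_1$ for all $u$,
because the cubes of $\dd_r(Q)$ are disjoint. It follows that $\|Tv\|_1\le1$, and so
$|w_k|\le1$. Furthermore, $Tv$ vanishes outside the cube $Q_0=P^{(r+1)}\in\pp_k$. If
$|\langle f\rangle_{Q_0}|>1$, then $g=0$ on $Q_0$ and $\langle g,Tv\rangle=0$. This
proves (c), and the lemma gives $J(w-w_{-\infty})\le4\|f\|_1$.

Finally, $w_{-\infty}$ vanishes on the quadrants of infinite measure. On a quadrant
$U$ of finite positive measure it equals $\langle g,T1_U\rangle/\mu(U)$. The function
$T1_U$ vanishes outside $U$, being an $L^2$-limit of functions $T1_P$ with
$P\subset U$. So $\|T1_U\|_1\le\mu(U)^{1/2}\|T1_U\|_2\le\mu(U)$. Thus
$|w_{-\infty}|\le1$ and $J(w_{-\infty})\le\|f\|_1$, as required.
\end{proof}

\begin{remark}
For a cancellative shift $\tau(T)=0$, and we obtain
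\[
\|T\|_{1\to1,\infty}\le
11\max\big\{\|T\|_{2\to2},\ (3r+1)\,2^{sd}\,\|\alpha\|_\infty\,\Xi\big\}.
\]
This implies the quantitative estimate of \cite[Remark 3.10]{LMP}, which has
$r2^{rd}+1$ in place of $3r+1$ and a larger absolute constant.
\end{remark}

\subsection{Dyadic paraproducts}

Let $\Psi$ be a generalized Haar system as in Definition \ref{def:haar}. Let
$\gamma=\{\gamma_Q\}_{Q\in\dd}$ be a Carleson sequence, so that there is a least
constant $\|\gamma\|_\car$ with
$\sum_{Q\subset P}|\gamma_Q|^2\le\|\gamma\|_\car^2\,\mu(P)$ for all $P\in\dd$. Define
\[
\Pi_\gamma f=\sum_{Q\in\dd}\gamma_Q\,\langle f\rangle_Q\,\psi_Q .
\]

\begin{corollary}\label{cor:para}
We have $\|\Pi_\gamma\|_{1\to1,\infty}\le33\,\|\gamma\|_\car$. For the adjoint, with
$\kappa=\sup_Q|\gamma_Q|\,\|\psi_Q\|_\infty$,
\[
\tfrac12\,\kappa\ \le\ \|\Pi_\gamma^*\|_{1\to1,\infty}\ \le\
11\max\{2\|\gamma\|_\car,\kappa\}.
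\]
\end{corollary}

\begin{proof}
The $L^2$ bound is the classical Carleson embedding, whose proof we recall. Let
$M_\dd f=\sup_Q\langle|f|\rangle_Q1_Q$. Passing to the maximal cubes of each finite
subfamily, we see that
\[
\sum_{Q:\ |\langle f\rangle_Q|>t}|\gamma_Q|^2\le\|\gamma\|_\car^2\,\mu\{M_\dd f>t\}.
\]
Integrating against $2t\,dt$ and using Doob's inequality
$\|M_\dd f\|_2\le2\|f\|_2$, see \cite{Doob}, we get
$\|\Pi_\gamma\|_{2\to2}\le2\|\gamma\|_\car$.

Now $\Pi_\gamma$ is a shift of complexity $(0,0)$ with $\phi_Q=\mu(Q)^{-1/2}1_Q$ and
coefficients $\gamma_Q\,\mu(Q)^{-1/2}$, cubes of measure zero being omitted. Since
$\|\psi_Q\|_1\le\mu(Q)^{1/2}$, we have $K(\Pi_\gamma)\le\|\gamma\|_\car$. Orthogonality
gives $\|\Pi_\gamma^P1_P\|_2^2\le\|\gamma\|_\car^2\,\mu(P)$, so that
$\tau(\Pi_\gamma)\le\|\gamma\|_\car$. For the adjoint, $K(\Pi_\gamma^*)=\kappa$ and
$\tau(\Pi_\gamma^*)=0$. Both upper bounds follow from Theorem \ref{thm:nc}.

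For the lower bound, take $v$ as in \eqref{eq:test}, with $\psi_R$ in the role of
$\phi_R$. Then $\|v\|_1\le2$ and
$|\Pi_\gamma^*v|=|\gamma_R|\,\|\psi_R\|_\infty\,1_R/\mu(R)$.
\end{proof}

In particular, $\|\Pi_\gamma^*\|_{1\to1,\infty}\le C\|\gamma\|_\car$ holds for all
$\gamma$ if and only if $\sup_Q\|\psi_Q\|_\infty\,\mu(Q)^{1/2}<\infty$. For one
direction use $|\gamma_Q|\le\|\gamma\|_\car\,\mu(Q)^{1/2}$, and for the other use
sequences with a single non-zero entry. Together with interpolation and duality, this
recovers \cite[Theorem 5.8 (i), (ii)]{LMP}.

\subsection{Relation with martingale methods}\label{sec:prob}

The maxima in Lemma \ref{lem:main} can be written as $J_k=\int B(\EE_kf)\,d\mu$, where
$\EE_k$ averages over the sets of $\pp_k$ and
\[
B(z)=\max_{|c|\le2}\big(\Real(z\bar c)-\tfrac12|c|^2\big)=
\begin{cases}
\frac12|z|^2,&|z|\le2,\\[2pt]
2|z|-2,&|z|>2,
\end{cases}
\]
is Huber's convex function \cite{Hub}. The lemma thus bounds from below the increments
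in mean of the submartingale $B(\EE_kf)$. Its closest classical relative is
Burkholder's $L^2$ estimate for the square function of a martingale taken just before
it first exceeds a given level \cite[Lemma 2.1]{Bur73}. That estimate leaves out the
jump across the level. Without doubling this jump can be arbitrarily large, and the
decompositions of \cite{Gun,LMP,CCP} have to separate it from the rest of the
function. Here the linear growth of $B$ absorbs it, and no separate treatment is
needed.

\end{document}
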